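# A Classification of Immersed Turnovers with Large Cone Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a non-embedded totally geodesic $(p,q,r)$–turnover with two cone orders at least $10$, in any orientable hyperbolic $3$–orbifold, comes from one of three explicit families of Coxeter tetrahedra. Its turnover core is finitely covered by the core of the tetrahedral orbifold. The same holds for the types $(2,q,r)$ and $(3,3,r)$ with $r\ge 8$, and for every type $(2,4,r)$. The last case proves two conjectures of Rafalski.

## 1. Introduction

A hyperbolic turnover is a sphere with three cone points whose orders $p\le q\le r$ satisfy $\frac1p+\frac1q+\frac1r<1$. It is rigid, so a $\pi_1$–injective map of a turnover to an orientable hyperbolic $3$–orbifold may be taken to be a totally geodesic immersion. Call the immersion *singular* if it does not cover an embedded turnover or mirrored triangle. Rafalski [R1] proved that a singular turnover lies in a finite-volume suborbifold with totally geodesic boundary, its *turnover core*, and that each type has finitely many cores. He presented this as a step toward a classification. We carry out the classification when

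$$q\ge 10;\quad\text{or}\quad r\ge 8\text{ and either } p=2 \text{ or } p=q=3;\quad\text{or}\quad p=2\text{ and } q\le 4. \tag{$*$}$$

The table lists three families of Coxeter tetrahedra, whose vertices may be finite, ideal or hyperideal. The letters $a,b,c,d$ denote both the faces and the reflections in them. A label $j$ means dihedral angle $\pi/j$.

| $\Delta$ | $ab$ | $bc$ | $cd$ | $ad$ | $bd$ | $ac$ | triangle | type |
|---|---|---|---|---|---|---|---|---|
| $\Delta_1(l,m,n)$ | $3$ | $l$ | $m$ | $n$ | $2$ | $2$ | $aba,\ c,\ d$ | $(l,m,n)$ |
| $\Delta_2(k,n)$ | $3$ | $n$ | $2$ | $k$ | $3$ | $2$ | $aba,\ c,\ dbd$ | $(k,n,n)$ |
| $\Delta_3(n)$ | $3$ | $n$ | $2$ | $2$ | $5$ | $2$ | $aba,\ c,\ dbd$ | $(5,n,n)$ |

We require $2\cos\frac\pi l\cos\frac\pi n+\cos\frac\pi m>1$ in the first row and $n\ge7$ in the others. Let $G_\Delta$ be the orientation-preserving subgroup of the reflection group of $\Delta$. Let $T_\Delta$ be that of the group generated by the three listed reflections.

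A turnover subgroup is *full* if it contains every element of the ambient group that preserves its invariant plane and each side of that plane. Every turnover subgroup has finite index in a full one, and Singerman's list [S] shows that $(*)$ passes to the larger group.

**Theorem 1.1.** *Let $T$ be a full turnover subgroup of a Kleinian group $\Gamma$, of a type satisfying $(*)$. If the turnover is singular, then after an isometry of $\mathbb H^3$ we have $T=T_\Delta$ and $G_\Delta\le\Gamma$ for some $\Delta$ in the table. Moreover, $G_\Delta$ has finite index in the fundamental group of the turnover core. Conversely, $T_\Delta$ is singular in $G_\Delta$ for every $\Delta$ in the table.*

Often the index is $1$.

**Corollary 1.2.** *If $10\le p<q<r$ and none of these is twice another, then there are exactly three cores of singular $(p,q,r)$–turnovers. Their groups are those of $\Delta_1(q,p,r)$, $\Delta_1(p,q,r)$ and $\Delta_1(p,r,q)$.*

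**Corollary 1.3.** *For every $r\ge5$ there is exactly one core of a singular $(2,4,r)$–turnover. Its group is that of $\Delta_1(r,2,4)$, the Coxeter tetrahedron $[4,3,r]$. For $r=5,6$ this is the whole Kleinian group.*

The case $r=5$ is conjectured in [R1, §9.1], and the case $r=6$ implies the conjecture of [R1, §9.2]. We can also remove the volume hypothesis from the Turnover Theorem [R1, Corollary 1.2].

**Corollary 1.4.** *An orientable hyperbolic $3$–orbifold containing an immersed turnover with $(*)$ and $r\ge7$ contains an embedded turnover or mirrored triangle.*

The subject begins with Martin's question [Ki, Problem 3.70] of whether a turnover can be singular. Martin [M1] proved that a $(2,3,r)$–turnover cannot. Baskan–Macbeath [BM] and Maclachlan [Mac] found singular turnovers in compact tetrahedral orbifolds. Rafalski [R2] showed that $\Delta_1$ gives the only singular turnovers in tetrahedral orbifolds without finite vertices, and conjectured a list for all polyhedral orbifolds. Thus the examples are not the new point here. The new point is that an arbitrary Kleinian group contains no others.

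The closest result of this kind is Agol's theorem [A2] that non-embedded thrice-punctured spheres occur only in fillings of the Whitehead link complement. His proof uses homology and the Thurston norm, and does not apply to orbifolds.

Our proof drills out the singular edges of large order, which turns the large cone points into cusps. We then choose a parabolic element that moves the invariant plane as little as possible. Minimality forces it to generate a modular group with a parabolic of the turnover, and then determines it completely. This descent is in the spirit of the trace inequalities of Gehring and Martin [GM] and of Markov's theory of quadratic forms. The tube argument in Lemma 5.1 is Rafalski's.

The classification is not complete. It leaves open the types with $3\le p\le q\le 9$ and $q\geq 4$, the types $(2,q,r)$ with $5\le q\le r\le7$, and the types $(3,3,r)$ with $r\le7$.

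## 2. Definitions and Notation

A triangle subgroup $T$ of a Kleinian group $\Gamma$ preserves a plane $\Pi$, on which it acts in the standard way [Mas, IX.C]. This includes groups with parabolic vertices, which we label $\infty$. Two planes *cross* if they are distinct and meet in $\mathbb H^3$. We call $\Pi$ *singular* if it crosses one of its $\Gamma$–translates.

We use [R1, Theorem 1.1 and §§3, 5] in the following form.

**Theorem 2.1 (Rafalski).** *Suppose that $T$ is cocompact on $\Pi$ and that $\Pi$ is singular. Then $\Pi$ lies in the interior of a convex set $\mathcal K$ whose distinct $\Gamma$–translates have disjoint interiors. If $H$ is the stabilizer of $\mathcal K$, then $\mathcal K/H$ has finite volume and its boundary consists of totally geodesic turnovers. The complement of the immersed turnover in $\mathcal K/H$ consists of orbifold balls, cusp neighborhoods and boundary collars.*

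The orbifold $\mathcal K/H$ is the turnover core. By the last assertion, the translates of $\Pi$ in $\mathcal K$ form a connected set. Hence $H$ is generated by the elements $g$ for which $g\Pi$ crosses $\Pi$.

We now allow the label $\infty$ in the table. Put
$$x=bc,\qquad y=(aba)c,\qquad \phi=\tfrac{1+\sqrt5}2 .$$

**Lemma 2.2.** *Each $\Delta$ in the table exists in $\mathbb H^3$, and $G_\Delta=\langle T_\Delta,x\rangle$. The plane $\Pi$ of $T_\Delta$ crosses $x\Pi$.*

*Proof of 2.2.* Give the span of unit roots $a,b,c,d$ the Gram matrix prescribed by the labels. The roots of the triangle are $a+b$, $c$, and one of $d$, $b+d$, $b+\phi d$. Their Gram matrix is that of a hyperbolic triangle of the stated type. Let $D_\Delta^2$ be the squared norm of the component of $b$ orthogonal to them. It is a quotient of Gram determinants.

For $\Delta_1$, let $\alpha,\beta,\gamma$ be the cosines of $\frac\pi l,\frac\pi m,\frac\pi n$, and let $\delta=\alpha^2+\beta^2+\gamma^2+2\alpha\beta\gamma-1>0$. Then
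$$D_\Delta^2=\frac{\frac14-(1-\alpha^2)(1-\gamma^2)+\frac34\beta^2+\alpha\beta\gamma}{\delta}=1-\frac{(2\alpha\gamma+\beta)^2-1}{4\delta}.\tag{2.1}$$
The first numerator is positive. If $m=2$, this follows from $\alpha\gamma>\frac12$. Otherwise $\alpha,\beta,\gamma\ge\frac12$, and not all three equal $\frac12$.

The tetrahedron $\Delta_2(k,n)$ is the double of $\Delta_1(n,2,2k)$ across its face $d$, and it has the same plane $\Pi$. For $\Delta_3$ one finds $D_\Delta^2=\phi^2/(\phi+2)$.

Thus $0<D_\Delta<1$ in every case. So the Gram matrix has signature $(3,1)$, and $x\Pi=b\Pi$ crosses $\Pi$ at an angle $\theta$ with $\sin(\theta/2)=D_\Delta$.

Finally, $xy^{-1}=(ba)^2$, so $\langle T_\Delta,x\rangle$ contains $ab$. It contains $cd$ in the first family. In the other two it contains $(bd)^2$, and hence $bd$. $\boxed{2.2}$

Let $\mathcal K(G_\Delta)$ be the convex hull of the limit set of $G_\Delta$. It is tiled by truncated tetrahedra and has finite covolume. Its boundary planes are the invariant planes of the hyperbolic vertex groups. By Lemma 2.2, the set $G_\Delta\Pi$ is connected, and its convex hull is $\mathcal K(G_\Delta)$.

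## 3. Turnovers with Meridional Cusps

A *system of meridians* for a Kleinian group $\Gamma$ is a set of parabolic elements, closed under conjugation and inversion, in which two elements with the same fixed point are equal or inverse. A triangle subgroup is *admissible* if its cusp stabilizers are generated by meridians and its type is one of
$$(k,\infty,\infty)\ \ (2\le k\le9\text{ or }k=\infty),\qquad (2,m,\infty)\ \ (3\le m\le 9),\qquad (3,3,\infty).$$

**Theorem 3.1.** *Let $T$ be admissible, with singular plane $\Pi$. Then one of the following holds.*

1. *There is a meridian $x$ such that, after an isometry, $T=T_\Delta$ and $x=bc$, where $\Delta$ is one of*
$$\Delta_1(\infty,2,m)\ (m\ge4),\quad \Delta_1(\infty,3,3),\quad \Delta_1(\infty,k,\infty),\quad \Delta_1(\infty,\infty,k)\ (k\ge3),\quad \Delta_2(k,\infty),\quad \Delta_3(\infty).$$
2. *$T$ has type $(\infty,\infty,\infty)$, and $\Gamma$ contains an element of order $3$ that normalizes $T$ and permutes its three cusps cyclically.*

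The proof occupies this section.

### 3.1. Preliminaries

For $v,v'\in\mathbb C^2$ write $[v,v']=\det(v,v')$ and $P_v(v')=v'+[v,v']v$. Then $P_v$ is parabolic, $P_{iv}=P_v^{-1}$, and $gP_vg^{-1}=P_{gv}$. Let $S$ be the set of $v$ for which $P_v$ is a meridian. We use four facts.

**(F1)** If $v,v'\in S$, then either $|[v,v']|\ge1$ (Shimizu's lemma), or $v'$ is $v$ times a power of $i$.

**(F2)** If in addition $[v,v']^2$ is real and $0<|[v,v']|<2$, then $|[v,v']|=2\cos(\pi/j)$ for an integer $j\ge3$. This is Hecke's theorem.

**(F3)** A rotation in $\Gamma$ that fixes the fixed point of a meridian has order at most $2$.

**(F4)** If a translate of an admissible plane passes through the fixed point of a meridian, then that point is one of its cusps, and the meridian preserves the plane. Indeed, a parabolic fixed point is not a conical limit point. So two admissible planes through such a point do not cross.

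Place $\Pi$ over the real axis, and identify it with the upper half-plane with coordinate $\tau$. Set
$$\nu=2k,\quad \nu=m,\quad \nu=\infty$$
for the three admissible types respectively, and set $\mu=2\cos(\pi/\nu)$. Any cusp of $T$ may be *normalized* to be $\infty$, with meridian $P_\xi$ for $\xi=(1,0)$, in such a way that $\eta=(0,\mu)$ and $(\mu,\mu)$ give the meridians of $T$ at $0$ and $1$.

If $\nu<\infty$, then $\Pi$ is tiled by regular ideal $\nu$–gons, and $T$ is transitive on their edges. One polygon has consecutive vertices $0,\infty,1$. Its center $w$ is a root of $\mu^2\tau^2-\mu^2\tau+1$. The element $z=P_\xi P_\eta\in T$ rotates about $w$ through $4\pi/\nu$, and
$$[v,zv]=-\lambda^2(\mu^2o^2-\mu^2o+1)\qquad\text{for }v=\lambda(o,1).\tag{3.1}$$

If $\nu=\infty$, we use the Farey tiling in the coordinate $2\tau$, and $(1,2)$ gives the meridian at $\frac12$. In both cases all symmetries of the tiling normalize $T$.

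Consider a geodesic of $\Pi$ that does not end at a cusp. It crosses an edge of the tiling. So it has Euclidean radius at least $1/\mu$ when one end of that edge is normalized. When $\nu=\infty$, the supremum of its radii over all normalizations is at least $\sqrt5/4$, by Hurwitz's theorem. In particular:

**(F5)** Such a geodesic has radius greater than $\frac12$ in some normalization.

Let $F(v)=\operatorname{Im}(v_1\bar v_2)$. This Hermitian form is invariant under $\mathrm{SL}_2(\mathbb R)$. In coordinates in which $v=(1,0)$, the plane $\Pi$ is a hemisphere of radius $1/(2|F(v)|)$. Hence, if $0<|F(v)|<1$, the planes $\Pi$ and $P_v\Pi$ cross at an angle $\theta$ with $\sin(\theta/2)=|F(v)|$. By (F4), a vector $v\in S$ with $F(v)=0$ gives a meridian of $T$, so it is real or purely imaginary. Define
$$D=\inf\{|F(v)|: v\in S,\ F(v)\ne0\}.$$

**Lemma 3.2.** *The infimum is attained. We have $D^2\le1-\mu^{-2}$ if $\nu<\infty$, and $D^2\le\frac{11}{16}$ if $\nu=\infty$. In particular, $\nu\ge4$ and $D^2<\frac34$.*

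*Proof of 3.2.* Suppose that a translate of $\Pi$ crosses $\Pi$ at angle $\theta$, along a geodesic of radius $R$. The translate is a hemisphere of radius $R/\sin\theta$, so $D\le\sin\theta/(2R)$. By (F4), the geodesic does not end at a cusp. Therefore
$$D\le\sigma\sin\theta<1,$$
where $\sigma=\mu/2$ if $\nu<\infty$ and $\sigma=2/\sqrt5$ if $\nu=\infty$.

Next let $v=\lambda(o,1)\in S$ with $0<|F(v)|\le1$. By (F1), $|\operatorname{Im}o|\le1$ in every normalization. So, modulo $T$, these vectors $v$ form a bounded set, which is finite by discreteness. Thus the infimum is attained.

For a minimizing $v$, the plane $P_v\Pi$ crosses $\Pi$ with $\sin\theta=2D\sqrt{1-D^2}$. Hence $1\le2\sigma\sqrt{1-D^2}$. $\boxed{3.2}$

Reflecting in $\Pi$ if necessary, fix $v\in S$ with $F(v)=D$, and let $x=P_v$.

### 3.2. The consequences of minimality

For a meridian $P_\zeta$ of $T$, put
$$\rho=[v,\zeta]^2,\qquad N=|\rho|\ge1,\qquad V=|\operatorname{Im}\rho|/D.$$
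We call $x$ *braided* if $\rho=\pm1$ for some meridian of $T$. The two meridians then generate a modular group.

**Lemma 3.3.**

1. *For every meridian of $T$ we have $|N-V|\ge1$.*
2. *Let $g\in T$ have trace $2C$, where $0\le C\le1$. Write $\kappa=[v,gv]=\pm(A+iB)$, with either sign. Put $s=|\kappa|/(2D)$ and $t=\sqrt{s^2+1-C^2}$. Then each of the numbers*
$$E=1+|\kappa|^2-2CA\pm2tB$$
*is $0$ or has absolute value at least $1$.*
3. *If $E=0$, then*
$$|B|=2D|A-C|,\qquad B^2=3A^2-4CA+1.\tag{3.2}$$
*If also $A\ge0$, then $x$ is braided, and either $\kappa=\pm i$, or $\kappa=\pm1$ and $C=1$.*

*Proof of 3.3.* After conjugating by $\mathrm{SL}_2(\mathbb R)$ we have $v=\sqrt D\,(i,1)$. Let $\varepsilon=\pm1$.

(1) For real $\zeta$ one computes $F(x^\varepsilon\zeta)=DN+\varepsilon\operatorname{Im}\rho$. This is nonzero by (F4), since $x^{-\varepsilon}\Pi$ crosses $\Pi$. So its absolute value is at least $D$.

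(2) Write $g=(g_{jk})$. Then $\kappa=A_0+iB_0$, where
$$A_0=-D(g_{12}+g_{21}),\qquad B_0=D(g_{22}-g_{11}).$$
The equation $\det g=1$ says that $t_0=\frac12(g_{12}-g_{21})$ equals $\pm t$. The vector $v'=x^\varepsilon gv=gv+\varepsilon\kappa v$ lies in $S$, and
$$F(v')=D\big(1+|\kappa|^2+2\varepsilon(CA_0-t_0B_0)\big).$$
Replacing $g$ by $g^{-1}$ changes the signs of $A_0$, $B_0$ and $t_0$. So every choice of signs in $E$ arises, with $A=-\varepsilon A_0$.

(3) If $F(v')=0$, then $v'$ is real or purely imaginary. In the first case $g_{11}=A$ and $g_{21}=-\varepsilon B_0$. In the second, $g_{22}=A$ and $g_{12}=\varepsilon B_0$. Substituting in the formulas for $A_0$, $B_0$, the trace and the determinant gives (3.2).

Moreover, $v'$ gives a meridian of $T$ with $[v,v']=\kappa\neq0$. Hence $1\le|\kappa|^2=1+4A(A-C)$. If $A\ge0$, it follows that $A=0$ or $A\ge C$.

If $A>C$, then (3.2) gives
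$$4D^2(A-C)^2=3(A-C)^2+2CA+1-3C^2\ge3(A-C)^2,$$
contrary to $D^2<\frac34$. If $A=0$, then $B=\pm1$. If $A=C$, then $B=0$ and $C=1$. $\boxed{3.3}$

When $g=P_\zeta$, we have $\kappa=-\rho$, $C=1$ and $t=N/(2D)$. The four numbers $E$ are then
$$1+N^2\pm2\operatorname{Re}\rho\pm NV.\tag{3.3}$$

### 3.3. Finding a modular subgroup

**Lemma 3.4.** *Suppose that $x$ is not braided. For each meridian of $T$, the number $t=N/(2D)$ satisfies one of the following:*

(a) $t\ge1/D$;

(b) $t\ge\sqrt{3/2}$;

(c) $t\ge2/\sqrt3$ *and* $D<0.46$.

*Thus $t\ge2/\sqrt3$. Equality forces $\rho$ to be a non-real sixth root of unity.*

*Proof of 3.4.* Write $|\operatorname{Re}\rho|=N\cos\psi$ with $0\le\psi\le\frac\pi2$, so that $V=2t\sin\psi$. By Lemma 3.3(3), the number $E=1+N^2-2N\cos\psi-NV$ is nonzero.

Suppose that $V\le N-1$ and $N<2$. Then $E\ge1-N>-1$, so $E\ge1$. That is, $N-2\cos\psi\ge2t\sin\psi$. Since $N<2$, this gives $\tan(\psi/2)>t>\frac12$. But $\sin\psi=DV/N<\frac12$, a contradiction. So $V\le N-1$ implies $N\ge2$, which is (a).

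Now suppose that $V=N+2\beta$ with $\beta\ge\frac12$. Then $E=1-2N(\beta+\cos\psi)<1$, and so $N(\beta+\cos\psi)\ge1$. Another of the numbers (3.3) is $E'=1-2N(\beta-\cos\psi)$.

If $E'\le0$, then adding the two inequalities gives $N\beta\ge\frac34$. Hence $2t\ge V\ge2\sqrt{2N\beta}\ge\sqrt6$, which is (b).

Otherwise $E'\ge1$, so $\cos\psi\ge\beta\ge\frac12$. Since $V\ge2$, we get $t\ge2/\sqrt3$, with equality only if $N=1$ and $\psi=\frac\pi3$. If (b) fails, then
$$D\le\frac{V-1}{2t}=\sin\psi-\frac1{2t}<\frac{\sqrt3}2-\frac1{\sqrt6}<0.46 .\qquad\boxed{3.4}$$

**Proposition 3.5.** *The meridian $x$ is braided.*

*Proof of 3.5.* Suppose not. Normalize the cusp of $T$ for which $t$ is least, and write $v=\lambda(o,1)$. Then $t=1/(2\operatorname{Im}o)$. Applying a symmetry of the tiling, we may assume that $|o|\ge1/\mu$ and $0\le\operatorname{Re}o\le\frac12$.

Let $\nu=\infty$. Then $t\le2/\sqrt3$, with equality only if $o$ is the center of a Farey triangle. By Lemma 3.4, equality holds, and $\rho$ is a non-real sixth root of unity at all three vertices. This is impossible, because these three values of $\rho$ differ by the three cube roots of unity.

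Let $\nu<\infty$, so that $\nu\le18$. Apply Lemma 3.3 to $z$, for which $C=\cos(2\pi/\nu)=\mu^2/2-1$. Write $t_z$ for its value of $t$. By (3.1),
$$s=t\mu^2\,|o-w|\,|o-\bar w|.$$
For fixed $\operatorname{Im}o$, this is largest when $|o|=1/\mu$. Evaluating there gives
$$s\le f(t):=\mu t-\sqrt{4t^2-\mu^2}.$$
The function $f$ is decreasing, so Lemma 7.1(1) gives
$$|\kappa|=2Ds\le\sqrt3\,f(2/\sqrt3)<2C.$$
In particular $\nu\ge5$, so $z$ has order at least $3$, and $\kappa\ne0$ by (F3).

Both $C$ and $t_z$ exceed $|\kappa|/2$. Therefore
$$E=1+|\kappa|^2-2C|A|-2t_z|B|<1.$$
Since $x$ is not braided, $E\le-1$. By the Cauchy–Schwarz inequality, $2+|\kappa|^2\le2|\kappa|\sqrt{1+s^2}$. Substituting $|\kappa|=2Ds$ and squaring, we obtain
$$4D^2(1-D^2)s^4\ge1.$$

This contradicts each alternative of Lemma 3.4. In case (a), use Lemma 7.1(3). In case (b), $s<1$ by Lemma 7.1(2). In case (c), $s<1.07$ and $D<0.46$, so the left side is less than $0.88$. $\boxed{3.5}$

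### 3.4. Locating the meridian

Normalize a cusp at which $\rho=\pm1$. We may then take
$$v=(o,1),\qquad o=u+iD,\qquad 0\le u\le\tfrac12,$$
with $u\le\frac14$ if $\nu=\infty$. The modular group $\langle P_\xi,x\rangle$ preserves the plane over the line $\operatorname{Im}\tau=D$. It contains the half-turn $J(\tau)=o-1/(\tau-o)$, which sends $\xi$ to $v$.

From now on $\rho,N,V$ refer to $\eta$. Thus
$$\rho=\mu^2o^2,\qquad V=2\mu^2u\le\mu^2,\qquad \operatorname{Re}\rho=\frac{V^2}{2\mu^2}-N.$$
Lemma 3.3(1) at the cusp $1$ reads $|N-\mu^2|\ge1$. Since $N-\mu^2<\mu^2u^2\le1$, we have
$$N\le\mu^2-1.\tag{3.4}$$

**Proposition 3.6.** *The point $o$ is one of the following:*

(i) $i/\mu$;

(ii) $i\sqrt2/\mu$, *with* $\nu\ge6$;

(iii) $i\phi/\mu$, *with* $\nu=10$;

(iv) $\frac12+i\sqrt{\frac34-\mu^{-2}}$, *with* $\nu<\infty$;

(v) $\frac14(1+i\sqrt{11})$, *with* $\nu=\infty$.

*Proof of 3.6.* There are two cases, by Lemma 3.3(1).

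**Case: $V\ge N+1$.** Suppose first that $\nu=\infty$. Then $V\le2$, so $N=1$ and $2o=\omega:=e^{i\pi/3}$. Since $\eta=2v-\omega\xi$, we have $P_\eta v=\omega^2\xi+(1-2\omega)v$. Hence
$$x^{-1}P_\eta v=\omega(\omega\xi-v),\qquad P_\xi^{-1}x^{-2}P_\eta v=\omega\xi-v.$$
Both vectors lie in $S$, contradicting (F1).

So $\nu<\infty$. Put $M=N+1$ and $W=\mu^2-V$. One of the numbers (3.3) is
$$E_1=M^2-NV-\frac{V^2}{\mu^2}=\frac{VW}{\mu^2}-M(V-M),$$
with $A=\operatorname{Re}\rho$. It decreases as $V$ increases, so $E_1\le M-M^2/\mu^2\le\mu^2/4<1$.

Suppose that $E_1=0$. Then (3.2) gives $V=2|A-1|$ and $N=|2A-1|$. Since $2A<V^2/\mu^2\le V$, we must have $2A=2-V$. It follows that $N=V-1$, and then that $V=\mu^2$. This is (iv).

Suppose instead that $E_1\le-1$. Then $V>M\ge2$, so $\nu\ge5$ and $W<2$. Put
$$K=M-\tfrac V2=\mu^2\big((\tfrac12-u)^2+D^2+(\operatorname{Im}w)^2\big).$$
Using $\mu^2\le4$ and $V\le4-W$, we find
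$$K^2=\frac{V^2}4-M(V-M)\le\frac{V^2-VW}4-1\le3-3W+\frac{W^2}2\le3-2W.$$
Hence $K^2W^2\le W^2(3-2W)\le1$.

For $g=z$, formula (3.1) gives
$$|A|=N-1+\frac{VW}{2\mu^2}<\mu^2-2=2C,\qquad |B|=WD,\qquad t_z=\frac K{2D}.$$
Consider
$$E=1+(A^2-2C|A|)+W(WD^2-K).$$
We have $E\ge-C^2>-1$. Also $E<1$, because $WD^2<K$ and because $\kappa\ne0$ by (F3). So $E=0$, and Lemma 3.3(3) gives $A=0$ and $|B|=1$. But $A=0$ forces $W=0$, and hence $B=0$. This contradiction completes the case.

**Case: $V\le N-1$.** Now use
$$E_2=(N-1)^2-NV+\frac{V^2}{\mu^2},$$
which is the number in (3.3) with $A=|\operatorname{Re}\rho|$. If $E_2=0$, then $N=1$ and $V=0$, which is (i).

Since $E_2$ decreases as $V$ increases on this range,
$$E_2\ge\frac{(N-1)^2}{\mu^2}-(N-1)\ge-\frac{\mu^2}4\ge-1.$$
So $E_2\le-1$ forces $\mu=2$, $N=3$ and $V=2$, which is (v).

There remains $E_2\ge1$, that is,
$$N(N-2)\ge V\,(N-V/\mu^2).\tag{3.5}$$
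In particular $N\ge2$, and so $\nu\ge6$ by (3.4).

If $\nu=\infty$, then Lemma 3.3(1) at the cusp $\frac12$ reads $|N+V/2-3|\ge1$. Since $2\le N\le3$ and $V\le2$, we obtain (ii) or (v).

Let $\nu<\infty$, so that $2\le N<2.88$. We have
$$\frac V{\mu^2N}\le\frac{N-1}{N(N+1)}<\frac15 ,$$
so (3.5) gives $V\le\frac54(N-2)$. Therefore
$$V^2/N<0.43<4\sin^2(\pi/9)\le\mu^2(4-\mu^2).$$
Since $4D^2=4N/\mu^2-V^2/\mu^4$, this says that
$$N<4D^2.\tag{3.6}$$

For $v'\in S$, let $\mathcal H_{v'}$ be the open horoball above height $1/(2D)$ in coordinates in which $v'=(1,0)$. By the definition of $D$, a translate of $\Pi$ that meets $\mathcal H_{v'}$ passes through its center. Two of these horoballs overlap exactly when $|[v',v'']|<2D$. By (3.6), $\mathcal H_v$ overlaps both $\mathcal H_\xi$ and $\mathcal H_\eta$, and $D^2>\frac12$.

The plane $\Pi'=J\Pi$ lies over the circle of diameter $1/D$ that touches the line $\operatorname{Im}\tau=D$ from below at $o$. It crosses $\Pi$ along the semicircle $L$ with center $u$ and radius $\sqrt{1-D^2}$. By (3.4) this radius exceeds $u$, so $L$ crosses the edge $e_0=(0,\infty)$.

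We claim that no other $T$–translate of $\Pi'$ crosses $e_0$. Such a translate separates $\mathcal H_\xi$ from $\mathcal H_\eta$. So it meets $\mathcal H_v$, passes through $o$, and is invariant under $x$. It therefore lies over a circle touching the same line from below at $o$, of diameter $1/D'$ with $D'\ge D$. Its angle with $\Pi$ has cosine $\pm(2DD'-1)$, and this must equal $\pm(2D^2-1)$. Hence $D'=D$, which proves the claim.

Let $e_1$ be either of the edges that $L$ crosses next to $e_0$, and choose $g\in T$ with $ge_0=e_1$. By the claim, $g$ preserves $L$.

If $g$ is a translation along $L$, it agrees on the oriented edge $e_0$ with a product of two reflections: the reflection in $e_0$, followed by the reflection of the polygon that exchanges $e_0$ and $e_1$. So $g$ equals that product, $L$ is perpendicular to $e_0$, and $u=0$.

Otherwise $g$ is a half-turn about the center of the polygon between $e_0$ and $e_1$. If this happens for both choices of $e_1$, then $L$ passes through $w$ and $w-1$, and again $u=0$.

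Thus $\rho$ is real, and (F2) gives $N=2$ or $N=\phi^2$. The first is (ii). In the second case,
$$|[\eta,J\eta]|=\mu^2|1+o^2|=\mu^2-\phi^2<\sqrt2.$$
By (F2), $\mu^2=\phi^2+1$. So $\nu=10$, which is (iii). $\boxed{3.6}$

### 3.5. Identifying the group

*Proof of 3.1.* Suppose that $T$ has type $(2,m,\infty)$. It contains $\tau\mapsto-1/(\mu^2\tau)$. In cases (ii) and (iii), this element has $|[v,gv]|=(N-1)/\mu\in(0,1)$, contradicting (F1). The group $T$ also contains the rotation of order $m$ about $w$. In case (iv), this element has $|[v,gv]|=(\mu^2-2)/\mu<1$, contradicting (F1) or (F3). So (i) holds.

Suppose that $\nu=\infty$, and let
$$g=\begin{pmatrix}1&-1/2\\2&0\end{pmatrix}.$$
This element has order $3$ and permutes the cusps $\infty,\frac12,0$. The number $|[v,gv]|=|2o^2-o+\frac12|$ equals $\frac12$, $\frac{\sqrt3}2$ and $1$ in cases (i), (ii) and (v) respectively. If $T$ has type $(3,3,\infty)$, then $g\in T$, and so (v) holds.

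Suppose that $T$ has type $(\infty,\infty,\infty)$ and that (v) holds. Then $\Pi\cap J\Pi$ is the axis of
$$h=\begin{pmatrix}2&1/2\\2&1\end{pmatrix}\in Tg^{\pm1}.$$
The half-turn $J$ reverses this axis, so $hv=hJ\xi=\pm Jh^{-1}\xi\in S$. Hence $g^{\pm1}v\in S$. The element $g$ has an integer matrix in the unimodular basis $v,\,g^{\pm1}v$. So it lies in the group generated by these two meridians, and alternative (2) holds.

In each remaining case we compare with a tetrahedron having $l=\infty$ (or $n=\infty$ for $\Delta_2,\Delta_3$). There $x=bc$ and $y$ generate a modular group, so $x$ is also given by a vector $(o,1)$. Its value of $u$ is determined by the side $c$ of the triangle, and $\operatorname{Im}o=D_\Delta$. The values computed in Lemma 2.2 give the following matches.

| type of $T$ | case | $\Delta$ |
|---|---|---|
| $(2,m,\infty)$ | (i) | $\Delta_1(\infty,2,m)$ |
| $(3,3,\infty)$ | (v) | $\Delta_1(\infty,3,3)$ |
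| $(k,\infty,\infty)$ | (i) | $\Delta_2(k,\infty)$ |
| $(k,\infty,\infty)$ | (ii) | $\Delta_1(\infty,\infty,k)$ |
| $(5,\infty,\infty)$ | (iii) | $\Delta_3(\infty)$ |
| $(k,\infty,\infty)$ | (iv) | $\Delta_1(\infty,k,\infty)$ |

This proves the theorem. $\boxed{3.1}$

## 4. The Boundary of the Tetrahedral Core

**Proposition 4.1.** *In case (1) of Theorem 3.1, let $G=G_\Delta$. No $\Gamma$–translate of $\Pi$ crosses a boundary plane of $\mathcal K(G)$. Consequently, $G$ has finite index in the stabilizer of the component of $\Gamma\Pi$ that contains $\Pi$.*

*Proof of 4.1.* The second statement follows from the first, since that component then has convex hull $\mathcal K(G)$, which has finite covolume.

Each edge labeled $\infty$ corresponds to a parabolic that is conjugate in $G$ to a cusp generator of $T$. So the vertex groups with cusps are admissible. We call the plane of an admissible $(2,3,\infty)$ group *modular*. Modular planes are non-singular by Lemma 3.2. Planes of type $(2,3,k)$ are non-singular by [M1].

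An admissible plane cannot cross a non-singular plane $\Sigma$ that is admissible or has a cocompact stabilizer. Indeed, their intersection would not end at a cusp. By (F5), $\Sigma$ would then be a hemisphere of radius greater than $\frac12$ in some normalization, and it would cross its translate by the meridian. Since $G\Pi$ is connected, it follows also that no such $\Sigma$ meets the interior of $\mathcal K(G)$.

**Strips.** Near a meridional cusp, $\mathcal K(G)$ is a strip between two parallel planes. We measure its width with the meridian normalized to unit translation. At the cusp of $x$, the mirrors $b,c$ are vertical and $\frac12$ apart. A mirror perpendicular to one of them and at angle $\pi/j$ to the other is a hemisphere of radius $1/(2\cos\frac\pi j)$, or is vertical if $j=2$. The sides of the strip pass through the centers of these hemispheres.

With $Q_j=\cos\frac\pi j$, the width $\ell$ is therefore given by
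$$\ell^2=\frac34+\frac1{4Q_m^2}+\frac{Q_n}{Q_m}\ \text{ for }\Delta_1(\infty,m,n),\ m\ge3,\qquad \ell^2=1+\phi^{-2}\ \text{ for }\Delta_3(\infty).$$
For $\Delta_1(\infty,2,n)$ the width is $2Q_n$, and at every cusp of $\Pi$ the plane $\Pi$ is at distance $1/(2Q_n)$ from one side. Recall that $\Delta_2(k,\infty)$ has the same hull and the same plane as $\Delta_1(\infty,2,2k)$.

**Singular admissible boundary planes.** Suppose that an admissible boundary plane $\Sigma$ of $\mathcal K(G)$ is singular. Its type is $(2,k,\infty)$ with $4\le k\le\infty$, or $(3,3,\infty)$. Apply Theorem 3.1 to $\Sigma$. This gives a tetrahedral group $G_1\le\Gamma$, whose tetrahedron is $\Delta_1(\infty,2,k)$, $\Delta_2(2,\infty)$ or $\Delta_1(\infty,3,3)$.

Every boundary plane of $\mathcal K(G_1)$ has type $(2,3,j)$ for some $j\le\infty$. So the connected set $G\Pi$ crosses none of them. It accumulates on all of $\partial\Sigma$, and hence
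$$\mathcal K(G)\subset\mathcal K(G_1).$$
Every non-singular boundary plane of $\mathcal K(G)$ is then a boundary plane of $\mathcal K(G_1)$. We reach a contradiction in each case.

- Let $\Delta=\Delta_1(\infty,k,\infty)$ with $4\le k\le9$. By symmetry we may take $\Sigma$ at the cusp of $x$. The distances from $\Sigma$ to the sides of the strip of $G_1$ are $1/(2Q_k)$ and $2Q_k-1/(2Q_k)$. Both are less than $\ell$, because $4Q_k^2<\frac{11}4+1/Q_k$.

- Let $\Delta=\Delta_3(\infty)$. The corresponding distances are $1/\phi$ and $1$. Both are less than $\ell$.

- Let $\Delta=\Delta_1(\infty,\infty,k)$, with $\Sigma$ of type $(2,\infty,\infty)$. The opposite side of the strip at $x$ is modular, so $\ell$ must equal $\frac12$, $\frac32$ or $1/\sqrt2$. But $\ell^2=1+Q_k\in[\frac32,2]$.

- Let $\Delta=\Delta_1(\infty,\infty,k)$, with $\Sigma$ of type $(2,k,\infty)$ and $k$ finite. The plane of type $(2,\infty,\infty)$ is non-singular by the previous item. So it bounds $\mathcal K(G_1)$ and is modular. This is impossible, because its meridians satisfy $|[v',v'']|\ge\sqrt2$ at distinct cusps.

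- Let $\Delta=\Delta_2(\infty,\infty)$, with $\Sigma$ of type $(3,3,\infty)$. The cusp of $x$ is then also a cusp of $G_1$. There the strip of $G$ has width $2$, while that of $G_1$ has width $\sqrt{11}/2<2$.

**The remaining planes.** It remains to treat the planes of type $(3,3,k)$ for $\Delta_2(k,\infty)$, with $k$ finite. Here $D=1/\mu>\frac12$. So the horoballs $\mathcal H_{v'}$ at the cusps of either modular vertex group have connected union. These two groups contain $x$ and generate $G$. Hence $G\mathcal H_v$ is connected.

Let $\gamma\Pi$ meet the interior of $\mathcal K(G)$. It separates the limit set, so it meets $G\mathcal H_v$ and passes through the center of one of these horoballs. All cusps of $\Pi$ are $G$–equivalent to that center. So we may write $\gamma\Pi=\gamma'\Pi_0$, where $\gamma'$ fixes the center and $\Pi_0$ is a $G$–translate of $\Pi$ through it.

The strip of $G$ at this point and its image under $\gamma'$ both contain $\gamma\Pi$ in their interiors. Both are bounded by modular planes and contain no other modular plane. So they coincide, and $\gamma\Pi$ is at distance $1/\mu$ from a side. It is therefore a translate of $\Pi$ under the reflection group of $\Delta_1(\infty,2,2k)$, and it lies in $\mathcal K(G)$. $\boxed{4.1}$

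## 5. Proof of the Main Theorem

The converse statement of Theorem 1.1 is Lemma 2.2. The types $(2,4,5)$ and $(2,4,6)$ are treated in Section 6.1. So assume that $(*)$ holds and that $r\ge7$. Put $n_0=\min(r,10)$.

**Lemma 5.1.** *In any Kleinian group containing $T$, the axis of a rotation of order $n\ge n_0$ can meet $\Pi$ only perpendicularly.*

*Proof of 5.1.* Distinct axes of order $n\ge7$ are at distance at least $2R_n$, where $\cosh R_n=1/(2\sin\frac\pi n)$; see [GM] or [R1, §6]. An axis contained in $\Pi$ would therefore cover a simple closed geodesic, or a simple arc joining two cone points of order $2$. A hyperbolic turnover has neither.

An oblique axis would give an embedded disk of radius $R_n$ in the turnover. The radius $R$ of such a disk satisfies $\sinh R<2/\sqrt3$ by [R1, Proposition 10.1]. This forces $n\le9$, and hence $r\le n\le9$.

Comparing areas gives
$$\cosh R_r-1\le1-\tfrac1p-\tfrac1q-\tfrac1r.$$
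For $r=7,8,9$, the left side exceeds $0.15$, $0.30$ and $0.46$ respectively. Under $(*)$, the right side is at most $\frac3{28}$, $\frac14$ and $\frac5{18}$. This is a contradiction. $\boxed{5.1}$

*Proof of 1.1.* Let $\mathcal K$ and $H$ be as in Theorem 2.1. Let $\Lambda\ge H$ be the lattice obtained by doubling the core along its boundary, with $\Lambda=H$ if the boundary is empty. Then $T$ is full in $\Lambda$, and any $g\in\Lambda$ for which $g\Pi$ crosses $\Pi$ lies in $H$.

**Drilling.** Let $X$ be the complement in $\mathbb H^3$ of the axes of all rotations in $\Lambda$ of order at least $n_0$. Since $n_0\ge7$, these axes are disjoint and do not end at cusps. In a finite regular manifold cover of $\mathbb H^3/\Lambda$, they give a link of disjoint simple closed geodesics.

The complement of such a link is hyperbolic of finite volume ([Ko, Theorem 1.2.1]; see also [A1]). By the geometrization of orbifolds [BLP], so is its quotient $X/\Lambda$. Let $\hat\Lambda$ be the resulting Kleinian group, and let $\pi\colon\hat\Lambda\to\Lambda$ be the natural surjection.

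The map $\pi$ preserves the rotation angles of elements of finite order, since these come from the local groups of $X/\Lambda$. The loops in $X/\Lambda$ around the deleted edges form a system of meridians for $\hat\Lambda$.

By Lemma 5.1, $\Pi^\circ=\Pi\cap X$ is $\Pi$ with its cone points of order at least $n_0$ removed. Nearest point projection retracts $X$ onto $\Pi^\circ$. So $\hat T=\pi_1(\Pi^\circ/T)$ embeds in $\hat\Lambda$. It is a triangle group, whose type is obtained from that of $T$ by replacing the orders at least $n_0$ by $\infty$. Its cusp generators are meridians, because $T$ is full. By $(*)$, $\hat T$ is admissible. Let $\hat\Pi$ be its plane.

**Crossings lift.** Suppose that $g\Pi$ crosses $\Pi$ along a line $L$. By Lemma 5.1, $L\subset X$, since no axis is perpendicular to both planes. The translates of $\Pi$ form a locally finite family, and $T$ is cocompact on $\Pi$. Hence some $h\in T\cap gTg^{-1}$ translates along $L$.

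Lift $L$, together with the two punctured planes containing it, to the universal cover of $X$. We obtain a lift $\hat g$ of $g$ and a lift $\hat h\in\hat T\cap\hat g\hat T\hat g^{-1}$ of $h$. The element $\hat h$ is hyperbolic, since its image has infinite order. So its axis lies in both $\hat\Pi$ and $\hat g\hat\Pi$.

These two planes are distinct. Otherwise $\hat T$ and $\hat g\hat T\hat g^{-1}$ would be commensurable, and so would their images, giving $g\Pi=\Pi$. Thus $\hat g\hat\Pi$ crosses $\hat\Pi$.

It follows that $\hat\Pi$ is singular. It also follows that $H\le\pi(\hat H)$, where $\hat H$ is the stabilizer of the component of $\hat\Lambda\hat\Pi$ containing $\hat\Pi$.

Alternative (2) of Theorem 3.1 cannot occur. The image of that element of order $3$ would preserve $\Pi$ and its sides, and so would lie in $T$. Yet it would permute the three cone points of $\Pi/T$ cyclically.

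So alternative (1) holds. We obtain a tetrahedron $\hat\Delta$ and a meridian $\hat x$. By Proposition 4.1, $\hat G=\langle\hat T,\hat x\rangle$ has finite index in $\hat H$.

**Filling.** Replace each label $\infty$ of $\hat\Delta$ by the order of the image of the corresponding meridian. This gives a tetrahedron $\Delta$ in the table. Identify $T$ with $T_\Delta$, as a subgroup of $\mathrm{PSL}_2(\mathbb R)$, so that the standard generators correspond. We show that $\pi(\hat x)$ is the element $x$ of $G_\Delta$, up to reflection in $\Pi$.

In both $\hat G$ and $G_\Delta$, the half-turn $ac$ conjugates $x$ to $y^{-1}$, and $x\cdot ac=ba$ has order $3$. For lifts of $x$ and $y$ with positive trace, this gives
$$\operatorname{tr}(xy^{-1})=2-\operatorname{tr}^2(ba)=1.$$

In the first family, let $y'=dc$. Then $xy'^{-1}=bd$ has order $2$, so its trace is $0$. In the other families, let $y'=(dbd)c$. The same argument, with $d$ in place of $a$, gives
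$$\operatorname{tr}(xy'^{-1})=2-\operatorname{tr}^2(bd),$$
where $bd$ rotates through $2\pi/3$ or $2\pi/5$.

These relations and angles persist under $\pi$. Therefore $\pi(\hat x)$ and $x$ have the same three real traces
$$\operatorname{tr}x,\qquad\operatorname{tr}(xy^{-1}),\qquad\operatorname{tr}(xy'^{-1}).$$

Since $y$ and $y'$ generate $T$, these three conditions define an affine line of matrices, with direction $yy'-y'y$. That matrix is invertible, so at most two points of the line have determinant $1$. They are $x$ and its complex conjugate, which are distinct because $x\Pi\ne\Pi$.

Thus, after a reflection in $\Pi$ if necessary, $\pi(\hat G)=\langle T,x\rangle=G_\Delta$. Since $x\Pi$ crosses $\Pi$, we have $x\in H$. Hence
$$G_\Delta\le H\le\pi(\hat H),$$
and the index is finite. $\boxed{1.1}$

## 6. Applications and Examples

### 6.1. Immersed $(2,4,5)$ and $(2,4,6)$ turnovers

Let $T=T(2,4,r)\le\Gamma$ with $r\in\{5,6\}$. The cone points of order $r$ are the vertices of a tiling of $\Pi$ by squares. Let $\alpha$ and $\beta$ be the distances from a cone point of order $2$ to the nearest ones of orders $r$ and $4$. Let $\lambda$ be the hypotenuse of this right triangle. Then
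$$\cosh\alpha=\frac1{\sqrt2\sin(\pi/r)},\qquad \sinh\alpha=\cosh\alpha\sinh\beta,\qquad\cosh\lambda=\cot\frac\pi r .$$

We use the following bounds of Gehring and Martin; see [M2, Theorem 1.2]. In a discrete group, distinct axes of orders $r$ and $4$ are at distance at least $\alpha$. Two axes of order $r$ either meet in $\overline{\mathbb H}{}^3$, or are at a distance $\delta$ with $\cosh\delta\ge\cosh^2\alpha$.

**Lemma 6.1.** *An axis $A$ of order $r$ that is not perpendicular to $\Pi$ is at distance at least $\alpha$ from $\Pi$. If equality holds, its foot in $\Pi$ is at distance at least $\beta$ from all cone points of order $4$.*

*Proof of 6.1.* Take a point of $A$ at height $R\le\alpha$ over a point $o\in\Pi$. For any cone point $w$ of order $4$, the first bound gives $\cosh R\,\sinh d(o,w)\ge\sinh\alpha$. So $d(o,w)\ge\beta$, and the inequality is strict if $R<\alpha$. This proves the second statement.

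Suppose that $R<\alpha$. Cutting the right triangle along the altitude to its hypotenuse, we see that $d(o,v)<\alpha$ for some cone point $v$ of order $r$. By the second bound, $A$ meets the axis $B$ through $v$. If $r=5$, they meet at a point with icosahedral stabilizer, at an angle $\psi$ with $\cos\psi=1/\sqrt5$. If $r=6$, they meet at infinity, so $\cos\psi=1$. In both cases $\cos\psi=\sinh^2\alpha$.

If $A$ has positive distance from $\Pi$, take $R$ to be that distance. Then $A$, $B$, $\Pi$ and the common perpendicular bound a Lambert quadrilateral. This gives $\cos\psi=\sinh R\,\sinh d(o,v)<\sinh^2\alpha$, a contradiction.

The axis $A$ is not asymptotic to $\Pi$, because $T$ is cocompact and the axes form a locally finite family. So $A$ meets $\Pi$.

Let $r=5$, and let the icosahedral point have height $h$. Then $\cosh h\le1/\sin\psi=\sqrt5/2$. Its distance $\delta$ to a nearest order $4$ axis of $T$ satisfies $\sinh\delta=\cosh h\sinh\lambda<1.06$. Every direction at this point is within $37.4^\circ$ of an axis of order $5$. So some such axis comes within distance $\delta'$ of the order $4$ axis, where
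$$\sinh\delta'<1.06\sin37.4^\circ<0.65<\sinh\alpha.$$
This contradicts the first bound.

Let $r=6$, and put the common endpoint of $A$ and $B$ at $\infty$. Then $\Pi$ is a hemisphere centered at the foot of $B$, of radius $R_0$ say. The Euclidean distance from $A$ to $B$ is less than $R_0$, and $\Gamma$ contains a translation of that length. A nearest order $4$ axis of $T$ has Euclidean radius $R_0/\sinh\lambda=R_0/\sqrt2$. So its rotation has an isometric sphere of radius $R_0$. This contradicts Shimizu's lemma. $\boxed{6.1}$

*Proof of 1.1 and 1.3 for $r=5,6$.* Let a translate $\Pi'$ cross $\Pi$ along $L$ at angle $\theta$. Apply Lemma 6.1 to $\Pi'$ and the axis through a cone point $v\in\Pi$ of order $r$. This gives
$$\sin\theta\,\cosh d(v,L)\ge\cosh\alpha.$$
But $L$ meets an edge of the square tiling, and the edges have length $2\alpha$. So $\theta=\pi/2$, and $L$ is the perpendicular bisector of an edge. The same holds in $\Pi'$.

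The order $r$ axes of $\Pi'$ nearest to $L$ are now at distance exactly $\alpha$ from $\Pi$. Their feet are the order $2$ points of $\Pi'$ on $L$. By Lemma 6.1, these are also the order $2$ points of $\Pi$ on $L$.

Hence $\Pi$ and $\Pi'$ are two midplanes of a regular cube with dihedral angle $2\pi/r$. Their turnover groups generate the rotation group $G_\Delta$ of the tiling by such cubes, where $\Delta=\Delta_1(r,2,4)$.

The same argument shows that every translate of $\Pi$ crossing a midplane is a midplane. The complementary regions of the midplanes contain no plane. So $\Gamma$ permutes the midplanes, and hence preserves the tiling. Therefore $\Gamma=G_\Delta$. $\boxed{1.1}$

### 6.2. Proofs of the corollaries

By Theorem 1.1, the orbifold $\mathcal K(G_\Delta)/G_\Delta$ finitely covers the core. A $(2,3,j)$–turnover covers no other orientable $2$–orbifold. So the covering has degree $1$ whenever some $(2,3,j)$ boundary component has the property that no other boundary component covers a $(2,3,j)$–turnover.

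*Proof of 1.2.* The group $T$ is full by [S]. Since the orders are distinct, only the first family occurs. The boundary components for $\Delta_1(l,m,n)$ have types $(2,3,l)$, $(2,3,n)$, $(2,l,m)$ and $(2,m,n)$. By [S], none of the last three covers the first, so the degree is $1$. The boundary determines $m$, so the three cores are distinct. $\boxed{1.2}$

*Proof of 1.3.* Let $r\ge7$. A singular $(2,4,r)$ group is full, since its only possible proper overgroup has type $(2,3,8)$, and that type is never singular. The only tetrahedron available is $\Delta_1(r,2,4)$. Its core has a single boundary component, of type $(2,3,r)$. So the degree is $1$. $\boxed{1.3}$

*Proof of 1.4.* If the turnover is not singular, there is nothing to prove. Otherwise, pass to the full group and apply Theorem 1.1. By Section 5, the vertex $abc$ of $\Delta$ has type $(2,3,j)$ with $j\ge7$. Its plane is non-singular by [M1]. $\boxed{1.4}$

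## 7. Calculations

**Lemma 7.1.** *Let $\sqrt2\le\mu\le\mu_0=2\cos(\pi/18)$, and let $f(t)=\mu t-\sqrt{4t^2-\mu^2}$ for $t\ge1$. Then:*

1. $\sqrt3\,f(2/\sqrt3)<\mu^2-2$;
2. $f(\sqrt{3/2})<1$ *and* $f(2/\sqrt3)<1.07$;
3. *if* $0<D^2\le1-\mu^{-2}$ *and* $f(1/D)>0$, *then* $4D^2(1-D^2)f(1/D)^4<1$.

*Proof of 7.1.* The first inequality is equivalent to $(1+\mu-\mu^2/2)^2<4-\frac34\mu^2$. This is equivalent to $(\mu-2)(\mu^3-2\mu^2-\mu+6)<0$, which holds on the given range.

The function $f$ increases with $\mu$. At $\mu=\mu_0$, the two values in (2) are $0.956\ldots$ and $1.068\ldots$.

For (3), write the expression as $4D^6(1-D^2)Z^4$, where
$$Z=\frac{f(1/D)}D=\frac{\mu^2-(4-\mu^2)/D^2}{\mu+\sqrt{4-\mu^2D^2}}.$$
Where $Z$ is positive, it increases with $D$ and with $\mu$. The factor $D^6(1-D^2)$ increases for $D^2\le\frac34$. So the maximum occurs at $\mu=\mu_0$ and $D^2=1-\mu_0^{-2}$. There the value is
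$$\frac{4\big(\mu_0-\sqrt{5-\mu_0^2}\,\big)^4}{\mu_0^2-1}<0.96.\qquad\boxed{7.1}$$
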